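\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Haar}{\mathcal{H}}
\newcommand{\Far}{\mathcal{F}}
\newcommand{\wrt}{\,\mathrm{d}}
\newcommand{\expe}{\mathrm{e}}

\begin{document}

\title[Endpoint estimate for rough product kernels]
{The endpoint estimate for product singular integrals under a H\"ormander condition with an iterated logarithm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the sharp global weak type $L(\log L)^{k-1}$ estimate for $L^2$-bounded singular integrals on products of $k$ spaces of homogeneous type, assuming only a product H\"ormander condition with a gain of a power of $\log\log$.
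For multiple Riesz transformations on stratified Lie groups, the constant depends only on $k$.
\end{abstract}

\maketitle

\section{Introduction and statement of main results}

Singular integrals on product spaces need not be of weak type $(1,1)$.
The model for a substitute is the theorem of Jessen, Marcinkiewicz and Zygmund \cite{JMZ} on the strong maximal function, in which each additional factor costs one logarithm.
R.~Fefferman \cite{Fe} proved the corresponding local estimate for the operators of Journ\'e \cite{J1} on $\R^m\times\R^n$.
Cowling, Lee, Li and Pipher \cite{CLLP} made it global.
They showed that, on a product of two stratified Lie groups,
\begin{equation}\label{eq:CLLP}
|\{|Tf|>\lambda\}|\lesssim\int\frac{|f|}{\lambda}\log\Bigl(\expe+\frac{|f|}{\lambda}\Bigr)
\qquad\forall\lambda>0
\end{equation}
when $T$ is a maximal operator, an area or square function, or a double Riesz transformation, and noted that their argument also applies to Journ\'e's operators.
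They call this \emph{hyperweak boundedness}.

Since then, Li, Li, Song and Yan \cite{LLSY} have proved \eqref{eq:CLLP} for area functions and double Riesz transformations associated to Schr\"odinger operators.
Bakas and Parissis \cite{BP} have found the local endpoint estimate for multiparameter Marcinkiewicz multipliers, which require a higher power of the logarithm.
For Hardy space estimates with power decay of the kernel, see \cite{P,CS} for Euclidean products with any number of factors, and \cite{HYZ} for two spaces of homogeneous type.
Airta, Martikainen and Vuorinen \cite{AMV} obtained biparameter $L^p$ bounds from $T1$ hypotheses when the modulus of continuity satisfies $\int_0^1\omega(t)\log^{1/2}(\expe/t)\wrt t/t<\infty$.

The proof of \eqref{eq:CLLP} uses three assumptions: there are two factors, they are groups, and the kernels are H\"older continuous.
In one parameter, by contrast, H\"ormander's condition suffices on every space of homogeneous type.
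In this paper we remove the first two assumptions, and weaken the third to H\"ormander's condition with the gain of an iterated logarithm.

We need some notation.
Let $X_1,\dots,X_k$ be spaces of homogeneous type with Borel regular measures, and let $\X$ be their product.
For $A\subseteq\{1,\dots,k\}$, write $\X_A=\prod_{i\in A}X_i$, with variable $x_A$.
Let $\B$ be a Banach space with norm $|\cdot|$, and let $T\colon L^2(\X)\to L^2(\X;\B)$ be linear.
Fix an integer $n_*\ge1$ and a positive nonincreasing function $\theta$ on $\{0,1,2,\dots\}$.
We say that $T$ satisfies the \emph{product H\"ormander condition with gain $\theta$} and constant $K$ if
\begin{equation}\label{eq:H}
\Bigl\|\int_{\prod_{i\in A}(2^{n_i}B_i)^c}|T(\alpha\otimes g)(x_A,\cdot)|\wrt x_A\Bigr\|_{L^2(\X_{A^c})}
\le K\Bigl(\prod_{i\in A}\theta(n_i)\Bigr)\|\alpha\|_1\|g\|_2
\end{equation}
for all $A$, all balls $B_i\subseteq X_i$, all integers $n_i\ge n_*$, all $g\in L^2(\X_{A^c})$, and all $\alpha=\bigotimes_{i\in A}\alpha_i$, where $\alpha_i$ is bounded, vanishes outside $B_i$ and has integral $0$.
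When $A$ is empty, this says that $T$ is $L^2$-bounded.
When $A^c$ is empty, $g$ is a scalar.
We impose no size condition on the kernel and no condition on the adjoint.

For $j\ge0$, define
\[
\Phi_j(t):=\begin{cases}t^2&\text{if }0\le t\le1,\\ t(1+\log t)^j&\text{if }t\ge1.\end{cases}
\]

\begin{theorem}\label{thm:main}
Suppose that $T$ satisfies \eqref{eq:H} with $\theta(n)=(\log(\expe+n))^{-k-4}$.
Then
\begin{equation}\label{eq:main}
|\{x\in\X\colon|Tf(x)|>K\lambda\}|\le C\int_\X\Phi_{k-1}\Bigl(\frac{|f(x)|}{\lambda}\Bigr)\wrt x
\qquad\forall\lambda>0
\end{equation}
for all $f\in L^2(\X)$, where $C$ depends only on $X_1,\dots,X_k$ and $n_*$.
\end{theorem}

By density, $T$ extends to all $f$ for which the right-hand side is finite.
The exponent $k-1$ cannot be lowered.
Outside the $\tau$-fold dilate of a ball, the theorem asks for decay of order $(\log\log\tau)^{-k-4}$, whereas H\"older continuity gives $\tau^{-\epsilon}$.
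In particular, it covers Journ\'e's operators, as well as $L^2$-bounded operators whose kernels have a modulus of continuity $\omega$ such that
\begin{equation}\label{eq:Dini}
\int_0^1\omega(t)\bigl(\log\log(16/t)\bigr)^{k+4}\,\frac{\mathrm{d}t}{t}<\infty.
\end{equation}
It also implies that $T$ has norm $O((p-1)^{-k})$ on $L^p$ when $1<p\le2$.
These facts are checked in Section \ref{sec:ex}, where we also prove the following.

\begin{corollary}\label{cor:groups}
Let $G_1,\dots,G_k$ be stratified Lie groups.
The $k$-parameter versions of the maximal operators, area functions and square functions of \cite{CLLP} satisfy \eqref{eq:main} for some $K$.
The full multiple Riesz transformation $\bigotimes_i\nabla_i\mathcal{L}_i^{-1/2}$, with the Euclidean norm on its components, satisfies \eqref{eq:main} with $K=1$ and a constant $C$ that depends only on $k$.
\end{corollary}

The last assertion is a short consequence of the one-parameter theorem of Mao, Wang and Zhang \cite{MWZ}, which extends that of Ouyang, Spector and Stockdale \cite{OSS}.
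Indeed, tensor products can be treated globally by iteration (Proposition \ref{prop:tensor}).
The difficulty in Theorem \ref{thm:main} comes from operators that are not tensor products.
For these we do not know whether $\theta\equiv1$ suffices, and we do not claim that the exponent $k+4$ is optimal.

Like \cite{Fe,CLLP}, we use an atomic decomposition in the style of Chang and Fefferman \cite{ChF}.
Estimating the atoms one at a time leads to a condition at least as strong as $\sum_m\theta(m)<\infty$.
We therefore treat long blocks of atoms together.
The square function of such a block in $k-1$ of the variables is smaller in $L^1$, by one logarithm, than its full square function.
To exploit this we need a way of grouping rectangles that does not lose the logarithm again.

The paper is organised as follows.
Section 2 contains preliminaries and the result on tensor products.
In Section 3 we prove the covering lemmas that replace Journ\'e's lemma.
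Section 4 gives the atomic decomposition and a Hardy space estimate, and Section 5 proves Theorem \ref{thm:main}.
Section 6 treats the examples.

We write $|E|$ for the measure of a set $E$ and $\chi_E$ for its indicator function.
Implicit constants depend only on the spaces, $n_*$ and $\theta$, unless we say otherwise.

\section{Preliminaries}

\subsection{Cubes and rectangles}
We may suppose that each $X_i$ is unbounded.
Indeed, if $X_i$ has diameter less than $D$, replace it by $X_i\times\Z$, with quasi-distance $d(x,y)+D|m-m'|$ and the product measure, and let $T$ act only on the copy $X_i\times\{0\}$.
A ball of radius at most $D$ lies in one copy, while the double of a larger ball that meets $X_i\times\{0\}$ contains it.
So \eqref{eq:H} persists.

By \cite{Chr,HK}, each $X_i$ has a sequence of Borel partitions, indexed by $s\in\Z$ and each refining the next, whose elements $Q$ satisfy
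\[
B(z_Q,c_0\rho^s)\subseteq Q\subseteq B_Q:=B(z_Q,C_0\rho^s),
\]
where $c_0$, $C_0$ and $\rho\ge2$ are constants.
We call $Q$ a \emph{cube of generation $s$}, and regard the generation as part of the cube.
Its ancestor of generation $s+n$ is written $Q^{(n)}$.
By doubling, $|Q^{(1)}|\lesssim|Q|$, and $|Q^{(n)}|\to\infty$ as $n\to\infty$.
Put $Q^*:=B(z_Q,C_*\rho^s)$, where $C_*$ is so large that
\begin{equation}\label{eq:halo}
2^{n+n_*}B_Q\subseteq(Q^{(n)})^*\qquad\forall n\ge0.
\end{equation}

A \emph{rectangle} is a product $R=R_1\times\dots\times R_k$ of cubes, and an \emph{elementary set} is a finite union of rectangles.
Let $\M$ be the maximal operator over rectangles, and let $\M_1$ be that over cubes in the first variable.
By Doob's inequality, $\M$ has norm at most $(q')^k$ on $L^q$, and $\M_1$ has weak type $(1,1)$ constant $1$.
If $\Omega$ is elementary and $\eta>0$, then $\{\M\chi_\Omega>\eta\}$ and $\{\M_1\chi_\Omega>\eta\}$ are elementary too.
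Doubling and the $L^2$-boundedness of the maximal operator over products of balls show that
\begin{equation}\label{eq:dilate}
W^{[n]}:=\bigcup_{R\subseteq W}\prod_i(R_i^{(n)})^*
\quad\text{satisfies}\quad|W^{[n]}|\le C^{n+1}|W|.
\end{equation}

\subsection{Tensor products}
Note that $\Phi_j(t)/t$ increases, $\Phi_j(2t)\lesssim\Phi_j(t)$ and $\Phi_j(t)\lesssim t^2$.
The next result combines classical iteration, as in \cite{JMZ,Fa}, with the vector-valued extension argument of Marcinkiewicz and Zygmund.

\begin{proposition}\label{prop:tensor}
Let $H_i$ be separable Hilbert spaces, and let $\U_i\colon L^2(X_i)\to L^2(X_i;H_i)$ be linear operators whose $L^2$ norms and weak type $(1,1)$ constants are at most $1$.
Then $\U:=\U_1\otimes\dots\otimes\U_k$ satisfies
\[
|\{|\U f|>1\}|\le C_k\int\Phi_{k-1}(|f|)
\qquad\text{and}\qquad
\int\Phi_0(|\U f|)\le C_k\int\Phi_k(|f|)
\]
for all $f\in L^2(\X)$, where $C_k$ depends only on $k$.
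\end{proposition}

\begin{proof}
Consider one operator $\U_i$, acting componentwise on an $\ell^2$-valued function $f=(f_j)$.
For signs $\epsilon_j$ and a set $E$ of finite measure, Kolmogorov's inequality gives
\[
\int_E\Bigl|\sum_j\epsilon_j\U_if_j\Bigr|^{1/2}\le2|E|^{1/2}\Bigl\|\sum_j\epsilon_jf_j\Bigr\|_1^{1/2}.
\]
Average over the signs, use the Kahane--Khintchine inequality, and take $E=\{|\U_if|>\lambda\}$.
This shows that $\U_i$ is of weak type $(1,1)$ on Hilbert space valued functions, with an absolute constant.
Splitting $f$ at height $\lambda$ then gives
\begin{equation}\label{eq:one}
|\{|\U_if|>\lambda\}|\le C\int\Phi_0(|f|/\lambda).
\end{equation}

We claim that $\int\Phi_j(|\U_if|)\le C_j\int\Phi_{j+1}(|f|)$.
For the part of $f$ where $|f|\le1$, use the $L^2$ bound.
For the other part, use \eqref{eq:one} and the inequality
\[
\int_0^\infty\Phi_j'(\lambda)\Phi_0(t/\lambda)\wrt\lambda\le C_j\Phi_{j+1}(t)\qquad\forall t\ge1.
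\]
Both assertions follow by applying these estimates in one variable at a time.
\end{proof}

\subsection{Square functions}
For a cube $Q$, let $\Delta_Q$ be the orthogonal projection onto the functions that vanish outside $Q$, are constant on its children and have integral $0$.
Put $\Delta_R:=\bigotimes_i\Delta_{R_i}$.
Then $f=\sum_R\Delta_Rf$ in $L^2(\X)$; see \cite{KLPW}.
We call the $R$ for which $\Delta_Rf\ne0$ the \emph{rectangles of $f$}, and call $f$ a \emph{finite Haar sum} if there are finitely many.

The formula $\Haar_if(x):=\sum_{Q\ni x}|Q|^{-1/2}\Delta_Qf$ defines an isometry from $L^2(X_i)$ to $L^2(X_i;L^2(X_i))$.
If $b$ vanishes outside a cube and has integral $0$, then $\Haar_ib$ vanishes outside that cube.
Hence $\Haar_i$ is of weak type $(1,1)$, by the Calder\'on--Zygmund decomposition.

Define $S_Af:=|(\bigotimes_{i\in A}\Haar_i)f|$, so that $S_\emptyset f=|f|$, and write $S$ for $S_{\{1,\dots,k\}}$.
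Thus
\[
(Sf)^2=\sum_R\|\Delta_Rf\|_2^2\,\frac{\chi_R}{|R|}.
\]
Each $S_A$ is subadditive, $\|S_Af\|_2=\|f\|_2$, and $S_Af$ vanishes outside the union of the rectangles of $f$.
By interpolation, $\Haar_i$ has norm $O(1/(q-1))$ on Hilbert space valued $L^q$ when $1<q\le2$.
Since $\Haar_i$ preserves inner products, duality gives
\begin{equation}\label{eq:Lp}
\|S_{A^c}f\|_p\lesssim p^{|A|}\|Sf\|_p\qquad\forall p\in[2,\infty).
\end{equation}

\section{Covering lemmas}

The results of this section play the role of Journ\'e's lemma \cite{J2}; see \cite{P,CLMP,Ma} for other versions of it.
The first is a dyadic form of the Solyanik estimate of Hagelstein and Parissis \cite{HP}.

\begin{lemma}\label{lem:Sol}
Let $V$ be the union of finitely many rectangles, each of which satisfies $|R\cap Y|\le\delta^k|R|$.
Then $|V\cap Y|\le k\delta|V|$.
\end{lemma}

\begin{proof}
When $k=1$, pass to the maximal cubes.
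When $k>1$, write $R=R_1\times R'$, and call $x_1\in R_1$ good for $R$ if the section of $Y$ at $x_1$ has density at most $\delta^{k-1}$ in $R'$.
The points that are not good have measure at most $\delta|R_1|$.
Let $V_0$ be the union of the sets $\{x_1\}\times R'$ with $x_1$ good for $R$.
The inductive hypothesis, for each $x_1$, gives $|V_0\cap Y|\le(k-1)\delta|V|$.
The one-parameter case, for each $(x_2,\dots,x_k)$, gives $|V\setminus V_0|\le\delta|V|$.
\end{proof}

Let $\Omega$ be elementary and $x\in\Omega$.
Let $I_i(x)$ be the cube of highest generation that contains $x_i$ and is contained in the section of $\Omega$ through $x$ in the $i$th variable.
Write $h_i(\Omega,x)$ for this generation.
The box $\prod_iI_i(x)$ may be far larger than $\Omega$, as at the centre of a thin cross.
The next lemma says that such points are rare.

\begin{lemma}\label{lem:box}
There is a constant $c_k$ with the following property.
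For every elementary set $\Omega$ and every $\epsilon\in(0,1/2]$, there are elementary sets $Z$ and $W$ such that $|Z|\le\epsilon|\Omega|$, $|W|\le\epsilon^{-c_k}|\Omega|$ and
\[
I_1(x)\times\dots\times I_k(x)\subseteq W\qquad\forall x\in\Omega\setminus Z.
\]
\end{lemma}

\begin{proof}
When $k=1$, take $Z=\emptyset$ and $W=\Omega$.
Suppose that $k>1$, write $x=(x_1,x')$, and put $\delta:=\epsilon/(k+1)$.
The segments $I_1(x)\times\{x'\}$ partition $\Omega$.
For $j\ge2$, let $Z_j$ be the set of $x\in\Omega$ such that
\[
|\{y_1\in I_1(x)\colon h_j(\Omega,(y_1,x'))\ge h_j(\Omega,x)\}|\le\delta|I_1(x)|.
\]
By considering a point of $Z_j$ on a given segment at which $h_j$ is least, we see that $Z_j$ has density at most $\delta$ in that segment.
Hence $|Z_j|\le\delta|\Omega|$.

Put $\Omega':=\{\M_1\chi_\Omega>\delta\}$, so that $|\Omega'|\le|\Omega|/\delta$.
Suppose that $x\in\Omega\setminus Z_j$, and that $y'$ is obtained from $x'$ by moving $x_j$ within $I_j(x)$.
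Then $\Omega$ has density greater than $\delta$ in $I_1(x)\times\{y'\}$, so this segment lies in $\Omega'$.
Therefore
\begin{equation}\label{eq:heights}
h_j(\Omega',(y_1,x'))\ge h_j(\Omega,x)\qquad\forall y_1\in I_1(x).
\end{equation}

Fix the first variable and apply the inductive hypothesis, with parameter $\delta^2$, to each of the finitely many sections of $\Omega'$.
Assembling the results gives sets $Z'$ and $W'$ such that $|Z'|\le\delta|\Omega|$ and $|W'|\le\delta^{-2c_{k-1}-1}|\Omega|$.
Let $Z_1$ be the union of the segments $I_1(x)\times\{x'\}$ in which $Z'$ has density at least $1/2$.
Then $|Z_1|\le2\delta|\Omega|$, and $Z:=Z_1\cup\dots\cup Z_k$ has measure at most $\epsilon|\Omega|$.

If $x\in\Omega\setminus Z$, then $(y_1,x')\in\Omega'\setminus Z'$ for more than half of the $y_1\in I_1(x)$.
For these $y_1$, \eqref{eq:heights} implies that $\{y_1\}\times I_2(x)\times\dots\times I_k(x)\subseteq W'$.
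So we may take $W:=\{\M_1\chi_{W'}>1/2\}$.
\end{proof}

We now use this to group rectangles.
A \emph{label} in $X_i$ is a pair $(Q,N)$, where $Q$ is a cube and $N\in\{1,2,4,\dots\}$; we call $N$ its \emph{length}.
The construction depends on a parameter $l$, over which we shall average.
This device is modelled on the random choice of a radius in partitions of metric spaces \cite{CKR}.

\begin{lemma}\label{lem:labels}
Let $\Omega$ be elementary, let $n\ge2$, and put $L:=\lceil n/\log n\rceil$.
There are sets $Z$ and $\Omega^\dagger$, with
\[
|Z|\le4^{-n}|\Omega|\qquad\text{and}\qquad|\Omega^\dagger|\le C_1^n|\Omega|,
\]
where $C_1$ is a constant, for which the following holds.
For each $l\in\{1,\dots,L-1\}$ and each $i$, one may assign a label $\gamma_i^l(R)=(Q_i,N_i)$ to each rectangle $R\subseteq\Omega$, and a nonempty set of labels $\Gamma_i^l(x)$ to each $x\in\Omega$, so that:
\begin{enumerate}
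\item[(a)] $Q_i$ is $R_i$ or an ancestor of $R_i$, and if $R\not\subseteq Z$, then
\[
R^\dagger:=\prod_i\bigl(Q_i^{(N_i-1+n)}\bigr)^*\subseteq\Omega^\dagger;
\]
\item[(b)] for all $x\in R$ outside a set of measure $(kn)^{-k}|R|$, we have $\gamma_i^l(R)\in\Gamma_i^l(x)$ for every $i$;
\item[(c)] $\Gamma_i^l(x)$ contains at most $8$ labels of each length;
\item[(d)] given $x$, $i$ and $N$, there are at most $18$ values of $l$ for which $\Gamma_i^l(x)$ contains a label of length $N$ and is not a singleton.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\eta:=(kn)^{-k}/(2k)$, $\Omega_0:=\Omega$ and $\Omega_{j+1}:=\{\M\chi_{\Omega_j}>\eta\}$.
These sets increase, and $|\Omega_{2L}|\le(4^k\eta^{-2})^{2L}|\Omega|\le C^n|\Omega|$ for some $C\ge1$.
Apply Lemma \ref{lem:box} to $\Omega_{2L}$ with $\epsilon=(4C)^{-n}$, obtaining $Z$ and $W$, and put $\Omega^\dagger:=W^{[n]}$.
The bound on its measure follows from \eqref{eq:dilate}.

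Define $h_{i,j}(x):=h_i(\Omega_j,x)$ and $h_{i,j}(R):=\min_{x\in R}h_{i,j}(x)$.
Both increase with $j$, and $h_{i,j}(R)$ is at least the generation of $R_i$.
We claim that
\begin{equation}\label{eq:typical}
|\{x\in R\colon h_{i,j}(x)>h_{i,j+1}(R)\}|\le\eta|R|.
\end{equation}
Indeed, replace $R_i$ by its ancestor of generation $h_{i,j+1}(R)+1$.
The new rectangle is not contained in $\Omega_{j+1}$, so $\Omega_j$ has density at most $\eta$ in it.
If $x$ lies in the set in \eqref{eq:typical}, then the whole fibre of this rectangle through $x$ in the $i$th variable lies in $\Omega_j$.
The claim follows.

For a point or rectangle $\xi$ and $0\le l\le L$, define the interval of integers
\[
w_i^l(\xi):=\{s\in\Z\colon h_{i,L-l}(\xi)\le s\le h_{i,L+l}(\xi)\}.
\]
Let $1\le l\le L-1$.
By \eqref{eq:typical}, with $j=L-l-1$ and $j=L+l-1$,
\begin{equation}\label{eq:sandwich}
w_i^{l-1}(x)\subseteq w_i^l(R)\subseteq w_i^{l+1}(x)\qquad\forall i
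\end{equation}
for all $x\in R$ outside a set of measure $2k\eta|R|$.

A \emph{block} of length $N\in\{1,2,4,\dots\}$ is a set $\{uN,\dots,uN+N-1\}$ with $u\in\Z$.
Order the blocks first by length and then from left to right.
For a nonempty finite interval $w$ of integers, let $\Lambda(w)$ be the greatest block contained in $w$.
Then $\Lambda(w)$ increases with $w$, and $\#w<4\,\#\Lambda(w)$.
Consequently, as $w$ ranges over the intervals containing a given integer, $\Lambda(w)$ takes at most $8$ values of each length.

Given $x_i$ and $w$, form the label $(Q,N)$ in which $N=\#\Lambda(w)$ and $Q$ is the cube of generation $\min\Lambda(w)$ containing $x_i$.
Let $\gamma_i^l(R)$ be the label formed from $w_i^l(R)$ and any point of $R_i$.
Let $\Gamma_i^l(x)$ consist of the labels formed from $x_i$ and the intervals $w$ such that $w_i^{l-1}(x)\subseteq w\subseteq w_i^{l+1}(x)$.

If $x\in R\setminus Z$, then $Q_i^{(N_i-1)}$ contains $x_i$ and has generation at most $h_{i,2L}(x)$.
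So the product of these cubes lies in $W$, and (a) follows.
Next, (b) follows from \eqref{eq:sandwich}, and (c) holds because all the intervals involved contain $h_{i,L}(x)$.

To prove (d), put $\Lambda_l:=\Lambda(w_i^l(x))$.
Each $l$ counted in (d) satisfies $\Lambda_{l-1}<\Lambda_{l+1}$ and $\#\Lambda_{l-1}\le N\le\#\Lambda_{l+1}$.
For such $l$ of a given parity, the blocks $\Lambda_{l-1}$ are distinct.
At most $8$ of them have length $N$, and at most one is shorter.
\end{proof}

\section{The atomic decomposition}

\subsection{Atoms}
Let $f$ be a finite Haar sum.
For $m\in\Z$, define
\[
U_m:=\{Sf>2^m\},\qquad U_m^*:=\{\M\chi_{U_m}>1/2\},\qquad b_m:=\sum_{R\subseteq U_m^*}\Delta_Rf,
\]
and put $a_m:=b_m-b_{m+1}$.
The sets $U_m^*$ are elementary, $|U_m^*|\lesssim|U_m|$, and $f=\sum_ma_m$, with finitely many nonzero terms.
Write $F:=\int\Phi_{k-1}(|f|)$.

\begin{lemma}\label{lem:atoms}
For all $m\in\Z$ and $p\in[2,\infty)$,
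\begin{equation}\label{eq:atom}
\|Sa_m\|_p\lesssim p^{k/2}\,2^m|U_m|^{1/p}.
\end{equation}
If $m\ge0$ and $A\ne\emptyset$, then
\begin{equation}\label{eq:CZ}
|U_m|\lesssim2^{-m}F,\qquad\|f-b_m\|_2^2\lesssim2^mF,\qquad\|S_{A^c}b_m\|_1\lesssim F.
\end{equation}
\end{lemma}

\begin{proof}
Every rectangle of $a_m$ has at least half its measure in $U_m^*\setminus U_{m+1}$.
Hence, for $v\ge0$,
\[
\int(Sa_m)^2v\le2\int_{U_m^*\setminus U_{m+1}}(Sf)^2\,\M v
\lesssim2^{2m}|U_m|^{2/p}p^k\|v\|_{(p/2)'},
\]
which proves \eqref{eq:atom}.

The first inequality in \eqref{eq:CZ} follows from Proposition \ref{prop:tensor}, since $\Phi_{k-1}(2^{-m}t)\le2^{-m}\Phi_{k-1}(t)$.
For the second, write $f=f_0+f_1$, where $f_0:=f\chi_{\{|f|\le1\}}$.
Then $\|Sf_0\|_2^2\le F$, while Proposition \ref{prop:tensor} gives
\[
|\{Sf_1>\lambda\}|\lesssim\lambda^{-1}(1+\log^+(1/\lambda))^{k-1}F\qquad\forall\lambda>0.
\]
Every rectangle of $f-b_m$ has at least half its measure outside $U_m$, so
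\[
\|f-b_m\|_2^2\le2\int\min\{Sf,2^m\}^2\lesssim2^mF.
\]

Finally, $S_{A^c}b_m$ vanishes outside $U_m^*$, and $t\le1+\Phi_0(t)$.
Therefore
\[
\|S_{A^c}b_m\|_1\le|U_m^*|+\int\Phi_0(S_{A^c}f)+|U_m^*|^{1/2}\|f-b_m\|_2.
\]
Since $A^c$ has at most $k-1$ elements, Proposition \ref{prop:tensor} bounds the integral by a multiple of $F$.
The other two terms have just been estimated.
\end{proof}

\subsection{A Hardy space estimate}
From now on, $K=1$.

\begin{theorem}\label{thm:Hardy}
Suppose that $T$ satisfies \eqref{eq:H} and $\sum_{t\ge0}\theta(2^t)^2<\infty$.
Then $\|Tf\|_1\lesssim\|Sf\|_1$ for all finite Haar sums $f$, with a constant independent of $T$ and $\B$.
\end{theorem}

We argue by induction on $k$, and so assume the theorem for fewer than $k$ factors.
The estimates obtained on the way will be used again in Section 5.

\begin{lemma}\label{lem:far}
Let $A\ne\emptyset$, and for $i\in A$ take a cube $Q_i$ and $n_i\ge0$.
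Let $u$ be a finite Haar sum such that $R_i$ is $Q_i$ or a descendant of $Q_i$ whenever $R$ is a rectangle of $u$ and $i\in A$.
Put $D:=\prod_{i\in A}((Q_i^{(n_i)})^*)^c$.
Then
\[
\int_{D\times\X_{A^c}}|Tu|\lesssim\Bigl(\prod_{i\in A}\theta(n_i)\Bigr)\|S_{A^c}u\|_1.
\]
\end{lemma}

\begin{proof}
Partition $\prod_{i\in A}Q_i$ into rectangles $J$ of so low a generation that $u(x_A,\cdot)$ is a fixed function $u_J$ for $x_A\in J$.
Since $u$ has integral $0$ in each variable in $A$,
\[
u=\sum_J\alpha_J\otimes u_J,
\qquad\text{where}\qquad
\alpha_J:=\bigotimes_{i\in A}\Bigl(\chi_{J_i}-\frac{|J_i|}{|Q_i|}\chi_{Q_i}\Bigr).
\]
Regard $g\mapsto T(\alpha_J\otimes g)$, restricted to $D\times\X_{A^c}$, as an operator from $L^2(\X_{A^c})$ to $L^2(\X_{A^c};L^1(D;\B))$.
Apply \eqref{eq:H} to the sets containing $A$, and use \eqref{eq:halo}.
We find that this operator satisfies \eqref{eq:H} on $\X_{A^c}$, with constant $2^k|J|\prod_{i\in A}\theta(n_i)$.
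By the inductive hypothesis, or directly from \eqref{eq:H} if $A^c$ is empty,
\[
\int_{D\times\X_{A^c}}|T(\alpha_J\otimes u_J)|\lesssim\Bigl(\prod_{i\in A}\theta(n_i)\Bigr)\int_{J\times\X_{A^c}}S_{A^c}u.
\]
Now sum over $J$.
\end{proof}

Take $\Omega$, $n$ and $l$ as in Lemma \ref{lem:labels}, and let $a$ be a finite Haar sum whose rectangles lie in $\Omega$.
Define
\[
\Far_la:=\sum_R(1-\chi_{R^\dagger})\,T\Delta_Ra
\qquad\text{and}\qquad
a^Z:=\sum_{R\subseteq Z}\Delta_Ra,
\]
where $R^\dagger$ depends on $l$.
By Lemma \ref{lem:labels}(a),
\begin{equation}\label{eq:split}
T(a-a^Z)=\Far_l(a-a^Z)\qquad\text{outside }\Omega^\dagger.
\end{equation}

Given $A\ne\emptyset$ and lengths $\bN=(N_i)_{i\in A}$, let $\gamma=(\gamma_i)_{i\in A}$ range over the tuples of labels of these lengths.
Let $P_\gamma a$ be the sum of the $\Delta_Ra$ for which $\gamma_i^l(R)=\gamma_i$ for all $i\in A$, and put
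\[
E_\gamma:=\{x\in\Omega\colon\gamma_i\in\Gamma_i^l(x)\ \forall i\in A\},
\qquad
\Sigma_l(A,\bN):=\sum_\gamma\|S_{A^c}P_\gamma a\|_1.
\]
Expand $1-\chi_{R^\dagger}$ by inclusion and exclusion.
The term indexed by $A$ is the product, over $i\in A$, of the indicator functions of the complements of the sides of $R^\dagger$.
It depends on $R$ only through the labels $\gamma_i^l(R)$ with $i\in A$.
Thus Lemma \ref{lem:far} yields
\begin{equation}\label{eq:key}
\|\Far_la\|_1\lesssim\sum_{A\ne\emptyset}\sum_\bN\Bigl(\prod_{i\in A}\theta(N_i-1+n)\Bigr)\Sigma_l(A,\bN).
\end{equation}

Suppose that the rectangles of $a$ lie in a subset $U$ of $\Omega$, and let $V_\gamma$ be the union of the rectangles of $P_\gamma a$.
For fixed $A$ and $\bN$,
\begin{equation}\label{eq:pack}
|V_\gamma\setminus E_\gamma|\le\frac{|V_\gamma|}{n}
\qquad\text{and}\qquad
\sum_\gamma|V_\gamma|\le2\sum_\gamma|U\cap E_\gamma|\le2\cdot8^k|U|.
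\end{equation}
The first inequality follows from Lemma \ref{lem:labels}(b) and Lemma \ref{lem:Sol} with $\delta=1/(kn)$.
The others follow from the first and Lemma \ref{lem:labels}(c).
Now $\|S_{A^c}P_\gamma a\|_1\le|V_\gamma|^{1/2}\|P_\gamma a\|_2$, and for fixed $A$ the $P_\gamma a$ are mutually orthogonal as $\gamma$ and $\bN$ vary.
So \eqref{eq:key}, \eqref{eq:pack} and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:crude}
\|\Far_la\|_1\lesssim|U|^{1/2}\|a\|_2,
\end{equation}
uniformly in $n$ and $l$.

\begin{proof}[Proof of Theorem \ref{thm:Hardy}]
Let $\Omega$ be the union of the rectangles of a finite Haar sum $a$, and take $n=2$ and $l=1$.
We use $L^2$-boundedness on $\Omega^\dagger$, and \eqref{eq:split} and \eqref{eq:crude} outside it, to obtain
\[
\|T(a-a^Z)\|_1\lesssim|\Omega|^{1/2}\|a\|_2.
\]
The union of the rectangles of $a^Z$ has measure at most $|\Omega|/16$.
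Repeat the argument with $a^Z$ in place of $a$, and so on.
The process terminates, and summing a geometric series gives
\begin{equation}\label{eq:Tatom}
\|Ta\|_1\lesssim|\Omega|^{1/2}\|a\|_2.
\end{equation}
By \eqref{eq:atom} with $p=2$, it follows that $\|Tf\|_1\lesssim\sum_m2^m|U_m|\lesssim\|Sf\|_1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Take $\theta(n)=(\log(\expe+n))^{-k-4}$ and a finite Haar sum $f$, and keep the notation of Section 4.

\subsection{A block of atoms}
By \eqref{eq:Tatom}, $\|Ta_m\|_1\lesssim F$ for each $m\ge0$.
The next result shows that, outside an exceptional set, a sum of $n$ consecutive atoms satisfies a better bound than this.

\begin{proposition}\label{prop:block}
Let $m_0\ge0$, $n\ge8$ and $a:=b_{m_0}-b_{m_0+n}$.
There is a set $\Omega^\dagger$ such that
\[
|\Omega^\dagger|\lesssim C_1^n2^{-m_0}F
\qquad\text{and}\qquad
\int_{(\Omega^\dagger)^c}|Ta|\lesssim(\log n)^{-1-k/2}F.
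\]
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:labels} to $\Omega:=U_{m_0}^*$.
By \eqref{eq:CZ}, $|\Omega^\dagger|$ is as claimed, $|Z|\lesssim4^{-n}2^{-m_0}F$, and $\|a\|_2^2\lesssim2^{m_0+n}F$.
Hence \eqref{eq:crude} and \eqref{eq:Tatom} give
\[
\|Ta^Z\|_1+\|\Far_la^Z\|_1\lesssim|Z|^{1/2}\|a\|_2\lesssim2^{-n/2}F.
\]
In view of \eqref{eq:split}, it suffices to estimate the average of $\|\Far_la\|_1$ over $l$.

Put $p:=\log n$, so that $p\ge2$ and $n^{1/p}=\expe$.
We claim that, for all $A\ne\emptyset$ and all $\bN$,
\begin{equation}\label{eq:claim}
\frac1{L-1}\sum_{l=1}^{L-1}\Sigma_l(A,\bN)\lesssim p^{|A|+k/2+1}F.
\end{equation}
This is enough.
Indeed, $\sum_{t\ge0}\theta(2^t-1+n)\lesssim\sum_{t\ge0}(t+p)^{-k-4}\lesssim p^{-k-3}$.
By \eqref{eq:key} and \eqref{eq:claim}, the average of $\|\Far_la\|_1$ is then at most a multiple of
\[
\sum_{A\ne\emptyset}p^{k/2+1-(k+2)|A|}F\lesssim p^{-1-k/2}F.
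\]

To prove \eqref{eq:claim}, fix $A$, $\bN$ and, for the moment, $l$.
Put
\[
E_\gamma^\circ:=\{x\in\Omega\colon\Gamma_i^l(x)=\{\gamma_i\}\ \forall i\in A\},
\qquad
E^\circ:=\bigcup_\gamma E_\gamma^\circ,
\qquad
P:=\sum_\gamma P_\gamma.
\]
The sets $E_\gamma^\circ$ are pairwise disjoint.
On $E_\gamma^\circ$, we write
\[
P_\gamma a=a-(a-Pa)-\sum_{\gamma'\ne\gamma}P_{\gamma'}a
\]
and use the subadditivity of $S_{A^c}$.
This gives
\begin{equation}\label{eq:three}
\Sigma_l(A,\bN)\le\|S_{A^c}a\|_1+\int_{E^\circ}S_{A^c}(a-Pa)+2\sum_\gamma\int_{(E_\gamma^\circ)^c}S_{A^c}P_\gamma a.
\end{equation}
The first term is $O(F)$, by \eqref{eq:CZ}.
In the other two, we write $a$ as the sum of the $n$ atoms $a_m$ with $m_0\le m<m_0+n$, and estimate each separately.

Consider the second term.
Let $R$ be a rectangle of $a_m-Pa_m$.
For some $i\in A$, the length of $\gamma_i^l(R)$ is not $N_i$, so $\gamma_i^l(R)\notin\Gamma_i^l(x)$ for all $x\in R\cap E^\circ$.
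Thus $|R\cap E^\circ|\le(kn)^{-k}|R|$, by Lemma \ref{lem:labels}(b).
By Lemma \ref{lem:Sol}, the union of these rectangles meets $E^\circ$ in a set of measure at most $|U_m^*|/n$.
Since $S(a_m-Pa_m)\le Sa_m$, H\"older's inequality, \eqref{eq:Lp} and \eqref{eq:atom} imply that
\begin{equation}\label{eq:second}
\int_{E^\circ}S_{A^c}(a_m-Pa_m)
\lesssim\Bigl(\frac{|U_m|}{n}\Bigr)^{1/p'}p^{|A|+k/2}2^m|U_m|^{1/p}
\lesssim\frac{p^{|A|+k/2}}{n}F.
\end{equation}

For the third term, let $V_\gamma$ be the union of the rectangles of $P_\gamma a_m$.
Since $p\ge2$, we have $\sum_\gamma(SP_\gamma a_m)^p\le(Sa_m)^p$.
Hence the same three inequalities give
\begin{equation}\label{eq:third}
\sum_\gamma\int_{(E_\gamma^\circ)^c}S_{A^c}P_\gamma a_m
\lesssim\Bigl(\sum_\gamma|V_\gamma\setminus E_\gamma^\circ|\Bigr)^{1/p'}p^{|A|+k/2}2^m|U_m|^{1/p}.
\end{equation}
Put $Y_l:=\bigcup_\gamma(E_\gamma\setminus E_\gamma^\circ)$.
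By \eqref{eq:pack} and Lemma \ref{lem:labels}(c),
\[
\sum_\gamma|V_\gamma\setminus E_\gamma^\circ|\lesssim\frac{|U_m|}{n}+|U_m^*\cap Y_l|.
\]
If $x\in Y_l$, then for some $i\in A$ the set $\Gamma_i^l(x)$ contains a label of length $N_i$ and is not a singleton.
So $\sum_l\chi_{Y_l}\le18k$, by Lemma \ref{lem:labels}(d).
As $L-1\ge n/(2p)$, the average over $l$ of $\sum_\gamma|V_\gamma\setminus E_\gamma^\circ|$ is $O(p|U_m|/n)$.
By concavity, and because $(p/n)^{1/p'}\le\expe p/n$, the average over $l$ of \eqref{eq:third} is $O(p^{|A|+k/2+1}F/n)$.

Summing this bound and \eqref{eq:second} over the $n$ values of $m$ proves \eqref{eq:claim}.
\end{proof}

\subsection{Summing the blocks}
Choose $c\in(0,1]$ such that $C_1^c\le2^{1/2}$, and put $m_1:=\lceil8/c\rceil$.
For $r\ge1$, define $n_r:=\lfloor cm_r\rfloor$ and $m_{r+1}:=m_r+n_r$.
Then $n_r\ge8$ and $m_{r+1}\ge(1+c/2)m_r$, so $\log n_r\gtrsim r$.
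Write
\[
f=(f-b_{m_1})+\sum_{r\ge1}(b_{m_r}-b_{m_{r+1}}),
\]
and let $\Omega_r^\dagger$ be the set that Proposition \ref{prop:block} provides for the $r$th term of the sum.
By Chebyshev's inequality, $L^2$-boundedness and \eqref{eq:CZ},
\begin{align*}
|\{|Tf|>1\}|
&\le4\|f-b_{m_1}\|_2^2+\sum_{r\ge1}|\Omega_r^\dagger|+2\sum_{r\ge1}\int_{(\Omega_r^\dagger)^c}|T(b_{m_r}-b_{m_{r+1}})|\\
&\lesssim\Bigl(1+\sum_{r\ge1}2^{-m_r/2}+\sum_{r\ge1}r^{-1-k/2}\Bigr)F\lesssim F.
\end{align*}

For a general $f\in L^2(\X)$, take finite Haar sums $f_j$ that converge to $f$ in $L^2$.
Then
\[
|\{|Tf|>2\}|\le|\{|Tf_j|>1\}|+\|f-f_j\|_2^2\lesssim\int\Phi_{k-1}(|f|)+\|f-f_j\|_2^2.
\]
Let $j\to\infty$ and replace $f$ by $2f/\lambda$.
This proves Theorem \ref{thm:main}.
\qed

\section{Examples and sharpness}\label{sec:ex}

\subsection{Operators with kernels}
Let $T$ be $L^2$-bounded.
Suppose that, for each $A\ne\emptyset$, there is a kernel $\mathcal{K}_A$, whose values are operators from $L^2(\X_{A^c})$ to $L^2(\X_{A^c};\B)$, such that
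\[
T(\alpha\otimes g)(x_A,\cdot)=\int\alpha(y_A)\,\mathcal{K}_A(x_A,y_A)g\wrt y_A
\]
when each $x_i$ is away from the support of $\alpha_i$.
Suppose also that the mixed difference of $\mathcal{K}_A(x_A,\cdot)$, taken between $y_i$ and $z_i$ in each variable $i\in A$, has operator norm at most
\[
\prod_{i\in A}\omega\Bigl(\frac{d(y_i,z_i)}{d(x_i,z_i)}\Bigr)\frac{1}{|B(z_i,d(x_i,z_i))|}
\]
whenever the arguments of $\omega$ are small; here $\omega$ is increasing.
Journ\'e's operators have these properties, with $\omega(t)=Ct^\epsilon$.

Take $z_i$ to be the centre of $B_i$.
The cancellation of $\alpha$, Minkowski's inequality and summation over annuli give \eqref{eq:H}, with $\theta(n)=\sum_{j\ge n}\omega(2^{-j})$.
This is $O((\log(\expe+n))^{-k-4})$ when \eqref{eq:Dini} holds.

\subsection{Proof of Corollary \ref{cor:groups}}
Consider one stratified group, with homogeneous norm $\varrho$, dilations $\delta_t$ and homogeneous dimension $\nu$.
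Its maximal, area and square functions of aperture $\eta\ge0$ are norms of the family
\[
\bigl(f*\zeta_t(x\,\delta_tu)\bigr)_{t>0,\ \varrho(u)\le\eta},
\]
where $\zeta$ is the auxiliary function.
The norm is the supremum norm in the first case.
In the others it is that of $L^2(\mathrm{d}u\wrt t/t)$, without the variable $u$ when $\eta=0$.
These operators, and their multiparameter versions, are $L^2$-bounded; see \cite{FS,CLLP}.

The smoothness condition imposed on $\zeta$ in \cite{CLLP} gives
\[
|\zeta_t(y^{-1}x\,\delta_tu)-\zeta_t(z^{-1}x\,\delta_tu)|
\lesssim_\eta\frac{t^\epsilon\varrho(z^{-1}y)^\epsilon}{(t+\varrho(z^{-1}x))^{\nu+2\epsilon}}.
\]
In either norm, this is $O(\varrho(z^{-1}y)^\epsilon\varrho(z^{-1}x)^{-\nu-\epsilon})$.
Both norms are multiplicative on elementary tensors, so the $k$-parameter operators satisfy \eqref{eq:H} with $\theta(n)=2^{-\epsilon n}$.
Theorem \ref{thm:main} therefore applies.
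(For the maximal operator, first take the supremum over a finite set, and then use monotone convergence.)

Mao, Wang and Zhang \cite{MWZ} proved that, on every stratified Lie group, the vector Riesz transformation $\nabla\mathcal{L}^{-1/2}$ is an $L^2$ isometry and has weak type $(1,1)$ constant at most $4$ on complex-valued functions.
The last assertion of the corollary follows by applying Proposition \ref{prop:tensor} to the operators $\frac14\nabla_i\mathcal{L}_i^{-1/2}$.
\qed

\subsection{Sharpness and $L^p$ bounds}
Let $T$ be the $k$-fold Hilbert transform on $\R^k$, and let $f=t\chi_{[0,1]^k}$.
Then $|Tf(x)|\ge t\pi^{-k}(x_1\cdots x_k)^{-1}$ when every $x_i>1$.
Hence $|\{|Tf|>1\}|\gtrsim t(\log t)^{k-1}$ for large $t$.
So $\Phi_{k-1}$ cannot be replaced in \eqref{eq:main} by a function that vanishes at $0$ and is of smaller order at infinity.

Finally, if $1<p<2$ and $K=1$, then integrating \eqref{eq:main} gives
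\[
\|Tf\|_p^p\lesssim\|f\|_p^p\int_0^\infty\Phi_{k-1}(t)\,t^{-p-1}\wrt t
\lesssim\bigl((p-1)^{-k}+(2-p)^{-1}\bigr)\|f\|_p^p.
\]
Interpolation with the $L^2$ bound removes the singularity at $p=2$, and yields the norm estimate stated in the introduction.

\end{document}
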